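\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Tame estimates for the twisted geodesic flow]
{A short proof of tame estimates for the twisted cohomological equation over the geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~J.~Wang's theorem on the twisted cohomological equation $(X+m)f=g$ over the geodesic flow, in unitary representations of $SL(2,\RR)$. One telescoping inequality, the same for all irreducible representations, gives the Sobolev estimates. The Hahn--Banach theorem then identifies the obstructions. The proof needs no spectral gap and loses $\frac{\abs m}{2}+1$ derivatives, with constant $2+\abs m^{-1}$ at every Sobolev order. The same inequality gives the tame splittings.
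\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and results}
Let $X$ be the generator of the geodesic flow on $SL(2,\RR)/\Gamma$ and let $m\neq0$ be real. Twisted equations such as
\begin{align}\label{eq:main}
(X+m)f=g
\end{align}
arise when the conjugacy problem for an algebraic action is linearized. A KAM iteration like that of Damjanovi\'c and Katok \cite{DK} requires tame estimates for them: the loss of derivatives must not grow with the Sobolev order.

Equation \eqref{eq:main} always has a unique $L^2$ solution, so the problem is one of regularity. Wang \cite[Theorem 2.1]{W1} proved that, in a unitary representation with a spectral gap, the solution satisfies tame estimates if $g$ is annihilated by the $(X-m)$-invariant distributions, or if $f$ is already known to have enough derivatives. We reprove this theorem, in a slightly stronger form, by an elementary argument. We then deduce the two splitting theorems of \cite{W1}.

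\subsection{History and method}
The study of cohomological equations one irreducible representation at a time follows Flaminio and Forni \cite{FF}, who treated the horocycle flow. The geodesic flow with $m=0$ was treated by Mieczkowski \cite{M}, and in higher dimensions by Ram\'irez \cite{R}.

In the Fourier basis of the rotation subgroup, \eqref{eq:main} is a three-term recurrence. The proof in \cite{W1} constructs a family of basic solutions of this recurrence and bounds them by three separate inductions, for the principal, complementary and discrete series. The invariant distributions and the solution are then assembled from these. A second approach \cite{W2} works in semisimple groups and uses Mackey theory, the Mellin transform and elliptic regularity. For even integers $s$ it gives $f\in\HH^s$ when $g\in\HH^s$, which is more regularity than we obtain, but its constants depend on the Sobolev order.

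We keep the recurrence of \cite{W1} but, for the main theorem, construct neither basic solutions nor distributions. In an orthonormal basis, indexed from the start of the positive (or negative) weights, the recurrence has increasing coefficients $a_j\geq j+1$ in every irreducible representation. This alone makes a weighted sum of two consecutive terms telescope (Lemma \ref{lem:key}). The result is an a priori estimate, and solvability follows from it by the usual duality argument.

The idea of playing the raising operator against the lowering operator and telescoping towards high frequencies goes back to Guillemin and Kazhdan \cite{GK}. Paternain and Salo \cite[Theorem 1.1]{PS} use polynomial weights on the Fourier modes to absorb a potential in the transport equation. For the potential $m$, their estimate calls for an exponent of order $m^2$. Lemma \ref{lem:key} is an $\ell^1$ inequality in the same spirit, with exponent $\abs m/2$.

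\section{Statement of results}

\subsection{Irreducible representations of $SL(2,\RR)$}\label{sec:irr}
We use the following basis of $\mathfrak{sl}(2,\RR)$:
\begin{align*}
X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Theta=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{align*}
The Casimir operator is $\Box=-X^2-Y^2+\Theta^2$ and the Laplacian is $\Delta=\Box-2\Theta^2$. A vector $u$ has \emph{weight} $k$ if $\Theta u=iku$.

We recall the following facts from \cite{B}. In an irreducible unitary representation, $\Box$ acts as a real scalar $\mu$. The space is the orthogonal sum of one-dimensional weight spaces, which consist of smooth vectors. The set $I$ of weights is $\{0\}$, $2\ZZ$, $2\ZZ+1$, or a half-line $\pm\{\ell,\ell+2,\dots\}$ with $\ell\geq1$. If $I=2\ZZ$, then $\mu>0$.

Let $P_k$ be the orthogonal projection onto weight $k$, and put
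\begin{align*}
v_+=\sum_{k>0}P_kv,\qquad v_-=\sum_{k<0}P_kv.
\end{align*}

\subsection{Statement of the results}
Throughout, $m\in\RR\setminus\{0\}$ and
\begin{align*}
p=\frac{\abs m}{2},\qquad \sigma=p+1,\qquad C_m=2+\frac1{\abs m}.
\end{align*}
The Sobolev spaces $\HH^s$ are recalled in Section \ref{sec:sob}. The $(X-m)$-invariant distributions of order $s$ form the space
\begin{align*}
\HH^{-s}_{X-m}=\{\DD\in\HH^{-s}:\ \DD((X+m)v)=0\text{ for all }v\in\HH^\infty\}.
\end{align*}

\begin{theorem}\label{th:main}
Let $(\pi,\HH)$ be any unitary representation of $SL(2,\RR)$.
\begin{enumerate}
\item For $g\in\HH$, equation \eqref{eq:main} has a unique solution $f\in\HH$, and $\norm f\leq\abs m^{-1}\norm g$.

\item If $g\in\HH^s$ with $s\geq\sigma$, and $\DD(g)=0$ for all $\DD\in\HH^{-s}_{X-m}$, then $f\in\HH^{s-\sigma}$ and
\begin{align}\label{eq:tame}
\norm f_t\leq C_m\norm g_{t+\sigma},\qquad 0\leq t\leq s-\sigma.
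\end{align}

\item If $g\in\HH^s$ with $s\geq\sigma$, and $f\in\HH^\sigma$, then $f\in\HH^{s-\sigma}$ and \eqref{eq:tame} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{W1}. That theorem assumes a spectral gap and $s\geq p+8$, requires $f\in\HH^{p+5}$ in (3), and loses $p+3$ derivatives. As in the proofs of \cite{W1}, the order $t$ is nonnegative; for negative orders see Remark \ref{rem:neg}.
\end{remark}

The next two theorems contain \cite[Theorems 2.3 and 2.4]{W1}. They play no part in the proof of Theorem \ref{th:main}. In both, $\HH$ is a non-trivial irreducible unitary representation, $g\in\HH^s$ with $s\geq\sigma+1$, and $0\leq t\leq s-\sigma-1$.

Fix a nonzero vector $u_k$ of each weight $k$. For $n\neq0$ with sign $\varepsilon$, put $v|_n=\sum_{\varepsilon k\geq\abs n}P_kv$. Let $\mathcal S$ be $\{0,2\}$ if $I=2\ZZ$, $\{-1,1\}$ if $I=2\ZZ+1$, and the endpoint of $I$ if $I$ is a half-line.

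\begin{theorem}\label{th:split}
There are distributions $\DD_n\in\HH^{-\sigma-1}_{X-m}$, $n\in\mathcal S$, vanishing on $(X+m)\HH^{\sigma+2}$, such that for every $g$ as above the equation
\begin{align}\label{eq:split}
(X+m)f=g+\sum_{n\in\mathcal S}\DD_n(g)u_n
\end{align}
has a solution $f\in\HH^{s-\sigma}$ with
\begin{align*}
\norm f_t+\sum_{n\in\mathcal S}\norm{\DD_n(g)u_n}_t\leq C\norm g_{t+\sigma+1}.
\end{align*}
The constant $C$ depends only on $m$ and, if $I=2\ZZ$, on a positive lower bound for $\mu$. Moreover, for each nonzero $n\in I$ with sign $\varepsilon$,
\begin{align*}
\norm{f|_n}_t\leq2\norm{\,\abs\Theta^\sigma(g|_{n+2\varepsilon})}_t.
\end{align*}
\end{theorem}

\begin{theorem}\label{th:trunc}
Let $n\in I$ be nonzero, with sign $\varepsilon$. There are a vector $\tilde g$ with components only in the weights $n$ and $n-2\varepsilon$, and a vector $f=f|_n\in\HH^{s-\sigma}$, such that $(X+m)f=g|_n-\tilde g$ and
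\begin{align*}
\norm f_t\leq\norm{g|_n}_{t+\sigma+1},\qquad
\norm{\tilde g}_t\leq(2\abs m+3)\norm{g|_n}_{t+\sigma+1}.
\end{align*}
\end{theorem}

\section{Preliminaries on representation theory of $SL(2,\RR)$}

\subsection{Sobolev spaces}\label{sec:sob}
The facts in this subsection are standard; see \cite{FF}. In any unitary representation, $\Delta$ is nonnegative and essentially self-adjoint on the space $\HH^\infty$ of smooth vectors. For $s\geq0$, the space $\HH^s$ is the domain of $(1+\Delta)^{s/2}$, with norm $\norm v_s=\norm{(1+\Delta)^{s/2}v}$, and $\HH^{-s}$ is its dual. We set $\norm v_s=\infty$ for $v\in\HH\setminus\HH^s$. The operator $X$ maps $\HH^{s+1}$ continuously to $\HH^s$.

A unitary representation on a separable space is a direct integral $\int^\oplus\HH_z\,dS(z)$ of irreducible ones. The operators $X$ and $\Delta$ decompose accordingly, so
\begin{align}\label{eq:int}
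\norm v_s^2=\int\norm{v_z}_s^2\,dS(z),\qquad\text{and}\qquad (Xv)_z=Xv_z\ \text{ a.e.\ if }v\in\HH^1.
\end{align}

\subsection{Sobolev norms and an orthonormal basis}
Now let $\HH$ be irreducible. As in \cite[Section 3.2]{W1},
\begin{align*}
\norm v_s^2=\sum_{k\in I}\lambda_k^{2s}\norm{P_kv}^2,\qquad\lambda_k=(1+\mu+2k^2)^{1/2}.
\end{align*}
Note that $\lambda_k$ increases with $\abs k$.

Write $X=\eta_++\eta_-$, where $\eta_\pm=\frac12(X\pm iY)$. Then $\eta_+^*=-\eta_-$ on smooth vectors, and
\begin{align*}
[\Theta,\eta_\pm]=\pm2i\eta_\pm,\qquad[\eta_+,\eta_-]=-i\Theta,\qquad\eta_+\eta_-+\eta_-\eta_+=\tfrac12(\Theta^2-\Box).
\end{align*}
So $\eta_\pm$ shifts weights by $\pm2$, and a unit vector $u$ of weight $k$ satisfies
\begin{align}\label{eq:GK}
\norm{\eta_+u}^2-\norm{\eta_-u}^2=k,\qquad\norm{\eta_+u}^2+\norm{\eta_-u}^2=\tfrac12(\mu+k^2).
\end{align}
In particular $\mu+k^2\geq2\abs k$, and hence
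\begin{align}\label{eq:lambda}
\lambda_k\geq\abs k+1,\qquad\norm{\eta_\pm u}\leq\lambda_k.
\end{align}

\begin{lemma}\label{lem:basis}
Suppose there are positive weights, and list them as $k_j=k_0+2j$, $j\geq0$. There are unit vectors $e_j$ of weight $k_j$ and an increasing sequence $(a_j)_{j\geq0}$ with $j+1\leq a_j\leq\lambda_{k_j}$, such that
\begin{align*}
Xe_j=a_je_{j+1}-a_{j-1}e_{j-1},\qquad j\geq1.
\end{align*}
The same holds for the negative weights, listed as $-k_j$.
\end{lemma}

\begin{proof}
Choose $e_0$, and define $a_j=\norm{\eta_+e_j}$ and $e_{j+1}=a_j^{-1}\eta_+e_j$. This is possible because \eqref{eq:GK} gives $a_j^2\geq k_j\geq1$. Taking adjoints gives $\eta_-e_{j+1}=-a_je_j$, which proves the formula for $Xe_j$. By \eqref{eq:GK} again,
\begin{align*}
a_j^2-a_{j-1}^2=k_j\geq2j+1,\qquad j\geq1.
\end{align*}
So $(a_j)$ is increasing and $a_j^2\geq(j+1)^2$. The upper bound is \eqref{eq:lambda}. For the negative weights, exchange $\eta_+$ and $\eta_-$.
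\end{proof}

\section{The basic estimate for the twisted equation}

\subsection{Uniqueness of the solution}
\begin{lemma}\label{lem:L2}
In any unitary representation, $X+m$ has a bounded inverse on $\HH$, of norm at most $\abs m^{-1}$.
\end{lemma}

\begin{proof}
By Stone's theorem $X$ is skew-adjoint. Its spectrum therefore lies in $i\RR$, and $\norm{(X+m)f}^2=\norm{Xf}^2+m^2\norm f^2$ on its domain.
\end{proof}

\subsection{Upper bounds for the coefficients}
Let $\HH$ be irreducible, take the vectors $e_j$ of Lemma \ref{lem:basis}, and write $v_j=\langle v,e_j\rangle$. Pairing \eqref{eq:main} with $e_j$ gives
\begin{align}\label{eq:rec}
g_j=a_{j-1}f_{j-1}+mf_j-a_jf_{j+1},\qquad j\geq1.
\end{align}
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $(a_j)_{j\geq0}$ be increasing, with $a_j\geq j+1$. If two complex sequences satisfy \eqref{eq:rec} and $(j+1)^pa_jf_j\to0$, then
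\begin{align*}
(n+1)^{p+1}\abs{f_n}\leq\sum_{j>n}j^p\abs{g_j},\qquad n\geq0.
\end{align*}
\end{lemma}

\begin{proof}
Put $y_j=a_j\abs{f_j}$ and let $j\geq1$. Since $\abs m=2p$ and $j+1\leq a_j\leq a_{j+1}$, the recurrence gives
\begin{align}\label{eq:y}
y_{j-1}\leq\abs{g_j}+\frac{2p}{j+1}\,y_j+y_{j+1}.
\end{align}
With $x=\frac1{j+1}$ we have $1+\frac1j=\frac1{1-x}\geq e^x$ and $0\leq1-\frac1j\leq e^{-x}$. Hence
\begin{align}\label{eq:weight}
(j+1)^p-(j-1)^p\geq2j^p\sinh(px)\geq\frac{2p}{j+1}\,j^p.
\end{align}
Define
\begin{align*}
z_j=(j+1)^py_j+j^py_{j+1},\qquad j\geq0.
\end{align*}
Multiply \eqref{eq:y} by $j^p$, add $(j-1)^py_j$ to both sides, and use \eqref{eq:weight}. The result is
\begin{align*}
z_{j-1}\leq j^p\abs{g_j}+z_j.
\end{align*}
By hypothesis $z_j\to0$. Summing over $j>n$ gives $z_n\leq\sum_{j>n}j^p\abs{g_j}$. Finally, $z_n\geq(n+1)^py_n\geq(n+1)^{p+1}\abs{f_n}$.
\end{proof}

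\section{Sobolev norms of the solution}

\begin{lemma}\label{lem:half}
Let $\HH$ be irreducible. If the coefficients of $f\in\HH^\sigma$ and $g\in\HH$ satisfy \eqref{eq:rec}, then for all $t\geq0$,
\begin{align*}
\norm{f_+}_t\leq2\norm{\,\abs\Theta^\sigma g_+}_t\leq2\norm{g_+}_{t+\sigma}.
\end{align*}
The same holds for the negative weights.
\end{lemma}

\begin{proof}
Since $f\in\HH^\sigma$, we have $(j+1)^pa_j\abs{f_j}\leq\lambda_{k_j}^\sigma\abs{f_j}\to0$, so Lemma \ref{lem:key} applies. For $j>n$ we have $\lambda_{k_n}\leq\lambda_{k_j}$ and $j^p\leq j^{-1}k_j^\sigma$. By Cauchy--Schwarz,
\begin{align*}
\lambda_{k_n}^t\abs{f_n}\leq\frac1{n+1}\sum_{j>n}\frac1j\,k_j^\sigma\lambda_{k_j}^t\abs{g_j}
\leq\frac{\sqrt{\zeta(2)}}{n+1}\norm{\,\abs\Theta^\sigma g_+}_t.
\end{align*}
Squaring and summing over $n\geq0$ gives the first inequality, with constant $\zeta(2)<2$. The second follows from \eqref{eq:lambda}.
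\end{proof}

\begin{proposition}\label{prop:apriori}
In any unitary representation, if $f\in\HH^\sigma$ and $g=(X+m)f$, then $\norm f_t\leq C_m\norm g_{t+\sigma}$ for all $t\geq0$.
\end{proposition}

\begin{proof}
The subrepresentation generated by $f$ is separable, so by \eqref{eq:int} we may assume that $\HH$ is irreducible. Lemma \ref{lem:half} and orthogonality give $\norm{f_++f_-}_t\leq2\norm g_{t+\sigma}$. If $0$ is a weight, then $\lambda_0$ is the smallest of the $\lambda_k$, and Lemma \ref{lem:L2} gives
\begin{align*}
\norm{P_0f}_t\leq\lambda_0^t\norm f\leq\abs m^{-1}\lambda_0^t\norm g\leq\abs m^{-1}\norm g_t.
\end{align*}
Add the two bounds.
\end{proof}

\begin{remark}
The factor $\lambda_k^t$ may be replaced in these proofs by any positive nondecreasing function of $\abs k$. The proposition therefore also holds for the equivalent norms $\langle(1+\Delta^t)v,v\rangle^{1/2}$, with constant $\sqrt2\,C_m$.
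\end{remark}

\section{Proof of Theorems \ref{th:main}, \ref{th:split} and \ref{th:trunc}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (1) is Lemma \ref{lem:L2}, and part (3) is Proposition \ref{prop:apriori}.

In part (2), the hypothesis says that $g$ is annihilated by every continuous functional on $\HH^s$ that vanishes on $(X+m)\HH^\infty$. By the Hahn--Banach theorem there are $f^{(i)}\in\HH^\infty$ with $(X+m)f^{(i)}\to g$ in $\HH^s$. Proposition \ref{prop:apriori}, applied to differences, shows that $(f^{(i)})$ is Cauchy in $\HH^{s-\sigma}$. By Lemma \ref{lem:L2}, its limit is the solution $f$. The estimate of Proposition \ref{prop:apriori} for $f^{(i)}$ passes to the limit and gives \eqref{eq:tame}.
\end{proof}

For the splittings we solve \eqref{eq:rec} downwards, as in \cite{W1}. Call a vector \emph{$\Theta$-finite} if it has finitely many nonzero weight components. Such vectors are dense in every $\HH^s$.

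If $g$ is $\Theta$-finite and $g_j=0$ for $j>N$, then \eqref{eq:rec} has exactly one finitely supported solution: put $f_j=0$ for $j\geq N$, and solve successively for $f_{N-1},\dots,f_0$. Set $R_+g=\sum_jf_je_j$. By Lemma \ref{lem:half}, $R_+$ extends to a continuous map $\HH^{t+\sigma}\to\HH^t$ for each $t\geq0$. The recurrence and the bound of that lemma persist under the extension.

By construction, $(R_+g)|_n$ depends only on $g|_{n+2}$. Hence, for each positive weight $n$,
\begin{align}\label{eq:tail}
\norm{(R_+g)|_n}_t\leq2\norm{\,\abs\Theta^\sigma(g|_{n+2})}_t\leq2\norm{g|_n}_{t+\sigma}.
\end{align}
Define $R_-$ in the same way, and put $R_\pm=0$ if there are no weights of that sign.

\begin{proof}[Proof of Theorem \ref{th:trunc}]
By symmetry let $n>0$. Take $f=(R_+g)|_n$. Since $\lambda_k\geq2$ for $k\neq0$, the bound on $f$ follows from \eqref{eq:tail}. By \eqref{eq:rec}, the vectors $(X+m)f$ and $g|_n$ agree in the weights $k\geq n+2$, so
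\begin{align*}
\tilde g:=g|_n-(X+m)f=(P_n+P_{n-2})(g|_n-mf-\eta_-f).
\end{align*}
For $k\geq1$ we have $\abs{k-2}\leq k$, so \eqref{eq:lambda} gives $\norm{\eta_-f}_t\leq\norm f_{t+1}$. Thus
\begin{align*}
\norm{\tilde g}_t\leq\norm{g|_n}_t+(\abs m+1)\norm f_{t+1},
\end{align*}
and \eqref{eq:tail} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:split}]
Put $h=R_+g+R_-g$ and $r=(X+m)h-g$. Apply the preceding proof to the least positive weight and to the greatest negative weight, when they exist. It shows that $\norm h_t$ and $\norm r_t$ are at most $C\norm g_{t+\sigma+1}$, with $C$ depending only on $m$. It also shows that the weights of $r$ lie in $\mathcal S$ if $I\neq2\ZZ$, and in $\{-2,0,2\}$ if $I=2\ZZ$.

If $I\neq2\ZZ$, take $f=h$. If $I=2\ZZ$, let $w$ be the vector of weight $0$ with $\eta_-w=P_{-2}r$, and take $f=h-w$. By \eqref{eq:GK} we have $\norm{\eta_\pm w}=\frac12\sqrt\mu\,\norm w$, so $w$ is well defined and
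\begin{align*}
\norm{\eta_\pm w}_t\leq\norm r_t,\qquad\norm w_t\leq2\mu^{-1/2}\norm r_t.
\end{align*}
In either case the weights of $(X+m)f-g$ lie in $\mathcal S$. So \eqref{eq:split} defines linear functionals $\DD_n$, and the stated bounds follow from the above and \eqref{eq:tail}. The case $t=0$ shows that $\DD_n\in\HH^{-\sigma-1}$.

Finally, let $g=(X+m)v$ with $v$ $\Theta$-finite. Uniqueness of the finitely supported solution gives $R_\pm g=v_\pm$, so $h=v-P_0v$. If $I=2\ZZ$, then also $w=-P_0v$. In all cases $f=v$, and hence $\DD_n(g)=0$. By density, $\DD_n$ vanishes on $(X+m)\HH^{\sigma+2}$. In particular it is $(X-m)$-invariant.
\end{proof}

\begin{remark}\label{rem:neg}
Fix a loss $d\geq0$. For $-d\leq t\leq0$, Lemma \ref{lem:L2} already gives $\norm f_t\leq\abs m^{-1}\norm g_{t+d}$. No such estimate can hold for all negative $t$. Indeed, the construction above gives $\DD_n(u_n)=-1$. With $-m$ in place of $m$, it therefore produces a nonzero $F\in\HH^{-\sigma-1}$ with $(X+m)F=0$. The $\Theta$-finite truncations $F_N$ converge to $F$ in $\HH^{-\sigma-1}$, while $(X+m)F_N\to0$ in $\HH^{-\sigma-2}$. This rules out the estimate when $t+d\leq-\sigma-2$.
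\end{remark}

\end{document}
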